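\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,geometry,enumitem,hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbf X}
\newcommand{\x}{\mathbf x}
\newcommand{\F}{\mathcal F}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bP}{\bar P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lm}{L_{\mathrm{mut}}}
\newcommand{\Ls}{L_{\mathrm{sel}}}
\newcommand{\Lb}{L_{\mathrm{br}}}

\newtheorem{thm}{Theorem}
\newtheorem{assu}{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\title{Multiple mergers and anomalous bias in non-metastable Fleming--Viot particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

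\begin{document}

\maketitle

\begin{abstract}
We consider the Fleming--Viot system with $n$ particles, driven by a general Markov process with a bounded killing rate, and we do not assume that killing is slow. Under a Lyapunov-type condition, its long-time behaviour is governed by the law of the principal eigenfunction $h$ under the quasistationary distribution $\nu$. On the time scale $T_n=n/\nu((h\wedge n)^2)$, the genealogy is asymptotically a $\Lambda$-coalescent, which we identify. The bias in the estimation of the decay rate has order $1/T_n$, so that it is $O(1/n)$ if and only if $\nu(h^2)<\infty$. Under a mild growth condition on $T_n$, the only possible limits of the genealogy are Kingman's coalescent, for which we give a necessary and sufficient condition, and the Beta-coalescents. The latter occur for diffusions in every dimension. As a consequence, fast selection produces condensation exactly when it is accelerated by a factor much larger than $T_n$, which can be an arbitrarily small power of $n$.
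\end{abstract}

\section{Introduction}

\subsection{Fleming--Viot particle systems and metastability}

A \emph{Fleming--Viot particle system} consists of $n$ particles which obey two rules:
\begin{itemize}
\item each of them moves like a given Markov process $X$, independently of the others (\emph{mutation});
\item a particle located at $x$ dies at rate $\lambda(x)$, and is replaced by a copy of another particle, picked uniformly (\emph{selection}).
\end{itemize}
For large $n$, the empirical measure is close to the law of $X_t$ conditioned on survival~\cite{BHM,Vil}. When it is run for a long time, the system is used to compute the \emph{quasistationary distribution} (QSD) $\nu$ and the decay rate $\theta$ of the survival probability~\cite{DM,Rou}.

Two quantities measure the price of working with finitely many particles. The first is the \emph{bias} of the estimator of $\theta$, which cannot be reduced by running the simulation for longer. The second is the \emph{coalescence time}, which one has to go back to find the common ancestor of two particles. Under strong mixing assumptions both are well understood. The bias is $O(1/n)$ uniformly in time~\cite{Rou}; see~\cite{CCJS} for a recent sharp result with killing at a boundary. For diffusions in bounded domains, Tough~\cite{Tough21} showed that neutral types follow a Wright--Fisher process on the time scale $n$, which is the forward counterpart of Kingman's coalescent. Kingman's coalescent also describes sequential Monte Carlo algorithms with rapid mutation~\cite{KJJS}. On unbounded spaces, the stationary empirical measure is known to converge to $\nu$ in several cases~\cite{AFGJ,CV21,Tough23}.

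Journel, Leli\`evre and Reygner~\cite{JLR} asked what happens in \emph{non-metastable} systems, where particles are killed before they have had time to relax. They let the killing rate tend to infinity uniformly in space, and proved that the particles \emph{condense} on a single moving site. For nearly constant killing rates, this happens once the rate is much larger than $n$. The factor $n$ is again the coalescence time.

\subsection{Beyond metastability}

We show that the loss of metastability changes these orders of magnitude, and the shape of the genealogy, already for fixed and bounded killing rates. Let $h$ be the principal eigenfunction of the killed process, normalised by $\nu(h)=1$, so that $h(x)$ is the long-term reproductive value of a particle at $x$. The relevant time scale is
\begin{equation}\label{eq:Tn}
T_n=\frac{n}{\nu\big((h\wedge n)^2\big)}.
\end{equation}
On a general state space, we prove that the bias has order $1/T_n$, and that on the time scale $T_n$ the genealogy is a coalescent with multiple mergers, in the sense of Pitman and Sagitov~\cite{Pit,Sag}. Suppose for instance that $\nu(h>z)$ behaves like $z^{-\alpha}$ with $1<\alpha<2$, and that the motion is homogeneous at infinity. Then the bias has order $n^{1-\alpha}$, the genealogy is the $\mathrm{Beta}(2-\alpha,\alpha)$-coalescent, and the threshold $n$ for condensation becomes $n^{\alpha-1}$.

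This picture comes from the physics of noisy fronts. Brunet, Derrida, Mueller and Munier~\cite{BDMM} predicted the Bolthausen--Sznitman coalescent for pulled fronts. Birzu, Hallatschek and Korolev~\cite{BHK18,BHK21} found an intermediate \emph{semi-pushed} regime, with anomalous exponents and multiple mergers. For particular branching Brownian motions, in which particles do not interact, these predictions were established in~\cite{BBS} and~\cite{Tourniaire,FST} respectively. Fronts with interaction were treated in the fully pushed regime in~\cite{EP,EFHP}. For the Fleming--Viot system, Brunet and Derrida~\cite{BD} recently exhibited a transition from pushed to pulled behaviour as the killing rate increases. They computed finite-size corrections by adding a cut-off to the hydrodynamic equation. Our results give the order of this correction for the particle system itself, in the whole pushed range of their lattice model.

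The closest earlier works are~\cite{Tough21} and~\cite{FST}. We take from Tough the idea of weighting the types by $h$, and we recover his constant in the Kingman case. The idea that the tail of $h$ under $\nu$ selects the universality class is due to Foutel-Rodier, Schertzer and Tourniaire. They conjecture it for branching diffusions, and prove it for a one-dimensional model. Theorem~\ref{thm:classes} below is a counterpart of their conjecture for populations of fixed size, under mixing and homogeneity assumptions that they do not make. The way a heavy tail turns into a Beta-coalescent when the size is kept fixed goes back to Schweinsberg~\cite{Sch}. We are not aware of an earlier derivation of a Beta-coalescent for a Fleming--Viot particle system.

\subsection{Outline of the article}

Section~\ref{sec:main} contains the assumptions, the statements and two examples. Theorems~\ref{thm:genealogy} and~\ref{thm:bias}, on the genealogy and the bias, are proved together in Section~\ref{sec:proof12}. The possible limits are identified in Section~\ref{sec:proof3}. Section~\ref{sec:proof4} deals with condensation and with the examples.

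\section{Setting and main results}\label{sec:main}

\subsection{Mathematical setting}

Let $D$ be a Polish space. Let $X$ be a time-homogeneous Markov process in $D$ with cadlag paths, whose law $\P_x$ depends measurably on the starting point, and let $\lambda:D\to\R_+$ be bounded and measurable. This includes the Markov chains considered in~\cite{JLR}. The particle system $\X_t=(X^1_t,\dots,X^n_t)$ has generator $\Lm+\Ls$, where $\Lm$ is the generator of $n$ independent copies of $X$ and
\[
\Ls F(\x)=\frac1{n-1}\sum_{i\neq j}\lambda(x_i)\big(F(\x^{i\to j})-F(\x)\big).
\]
Here $\x^{i\to j}$ is obtained from $\x$ by replacing $x_i$ with $x_j$. After such a jump, particle $i$ is a descendant of particle $j$. We write $\pi_t=\frac1n\sum_i\delta_{X^i_t}$ for the empirical measure, $(\F_t)$ for the filtration of the system, and
\[
P_tf(x)=\E_x\Big[f(X_t)\,e^{-\int_0^t\lambda(X_s)\dd s}\Big]
\]
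for the semigroup of the killed process.

\begin{assu}\label{assu:1}
There exist $\theta>0$, $p\in(1,2]$, a measurable function $h:D\to\R$ with $\inf h>0$, and a probability measure $\nu$ with $\nu(h)=1$ and $\nu(h^p)<\infty$, with the following properties. The semigroup $\bP_t=e^{\theta t}P_t$ satisfies $\bP_th=h$ and $\nu\bP_t=\nu$, and for some $C,\gamma>0$,
\begin{equation}\label{eq:mixing}
|\bP_tf-\nu(f)h|\leqslant Ce^{-\gamma t}h^p\qquad\text{for all $t\geqslant0$ and $|f|\leqslant h^p$.}
\end{equation}
Moreover, with $\beta=(p+1)/(2p)$, the initial conditions satisfy
\begin{equation}\label{eq:initial}
\limsup_{n\to\infty}\E\big[\pi_0(h^p)^\beta\big]<\infty.
\end{equation}
\end{assu}

The bound~\eqref{eq:mixing} is the usual exponential convergence to the QSD in a weighted norm~\cite{CV23}, with $h^p$ as Lyapunov function. Condition~\eqref{eq:initial} holds if all particles start from the same fixed point, or independently from $\nu$. By Lemma~\ref{lem:uniform} below, it also holds if the system starts from any of its stationary distributions. Integrating $P_t1=1-\int_0^tP_s\lambda\,\dd s$ against $\nu$ gives $\nu(\lambda)=\theta$, so that $\pi_t(\lambda)$ is the natural estimator of $\theta$.

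\begin{rem}
The new phenomena require $h$ to be unbounded, and this rules out metastability. Indeed, \eqref{eq:mixing} gives $h\leqslant e^{\theta t}+Ce^{-\gamma t}h^p$. Choosing $e^{\theta t}=h(x)/2$ and letting $h(x)\to\infty$, we get $\gamma\leqslant(p-1)\theta\leqslant\theta$. Thus killing is at least as fast as relaxation.
\end{rem}

Our statements involve an auxiliary \emph{critical branching process}. Its individuals are independent, move like $X$, die at rate $\lambda$, and give birth to one child, at their own position, at the constant rate $\theta$. Its mean semigroup is $\bP_t$. The sum $M_t$ of the values of $h$ over the individuals alive at time $t$ is therefore a martingale. We again write $\P_x$ and $\P_\nu$ when there is a single initial individual, located at $x$ or drawn from $\nu$. Set
\[
\tau_n=(\log n)^6,\qquad \mathcal N_n(\dd y)=\frac n{\tau_n}\,\P_\nu\Big(\frac{M_{\tau_n}}n\in\dd y\Big),\quad y>0.
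\]
One should think that, at rate $\mathcal N_n(\dd y)$, some particle founds a family of size $ny$, which ends up as a fraction $y/(1+y)$ of the population. Accordingly, we define a finite measure $\Lambda_n$ on $[0,1]$ and a number $b_n$ by
\[
\int F\,\dd\Lambda_n=\int\Big(\frac y{1+y}\Big)^2F\Big(\frac y{1+y}\Big)\mathcal N_n(\dd y),\qquad
b_n=\int\big(y-\log(1+y)\big)\mathcal N_n(\dd y).
\]

\subsection{Genealogy and bias}

Given a finite measure $\Lambda$ on $[0,1]$, the $\Lambda$-coalescent $(\Pi^\Lambda_s)_{s\geqslant0}$ is a Markov chain on the partitions of $\{1,\dots,m\}$. It starts from the partition into singletons. When there are $b$ blocks, any given $j\geqslant2$ of them merge at rate $\int x^{j-2}(1-x)^{b-j}\Lambda(\dd x)$. Kingman's coalescent corresponds to $\Lambda=\delta_0$.

Pick $m$ distinct particles uniformly at time $t$. Let $\Pi^{n,t}_s$ be the partition which groups together those having the same ancestor at time $t-s$.

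\begin{thm}\label{thm:genealogy}
Under Assumption~\ref{assu:1}, we have $\Lambda_n([0,1])\leqslant C/T_n$, and for all integers $m,k$ and all $K>0$,
\[
\lim_{n\to\infty}\ \sup\ \big\|\mathcal Law\big(\Pi^{n,t}_{s_1},\dots,\Pi^{n,t}_{s_k}\big)-\mathcal Law\big(\Pi^{\Lambda_n}_{s_1},\dots,\Pi^{\Lambda_n}_{s_k}\big)\big\|_{TV}=0.
\]
The supremum is over all $t$ and all $0\leqslant s_1\leqslant\dots\leqslant s_k\leqslant\min(KT_n,\,t-2\tau_n)$.
\end{thm}

Finite-dimensional distributions are the appropriate notion here. All mergers in the particle system are binary, and a multiple merger is the limit of several binary ones in quick succession. This excludes convergence in the Skorokhod $J_1$ topology.

We write $\asymp$ between quantities whose ratio stays between two positive constants.

\begin{thm}\label{thm:bias}
Under Assumption~\ref{assu:1}, we have $b_n\asymp1/T_n$, and uniformly in $t\geqslant\tau_n$,
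\[
\frac1{T_n}\int_t^{t+T_n}\E[\pi_s(\lambda)]\,\dd s-\theta=b_n-\frac\theta n+o\Big(\frac1{T_n}\Big).
\]
If $\nu(h^2)<\infty$, the right-hand side equals $\theta\,\mathrm{Var}_\nu(h)/n+o(1/n)$. If $\nu(h^2)=\infty$, it is positive for large $n$ and of exact order $1/T_n$, which is much larger than $1/n$.
\end{thm}

For a stationary system, the left-hand side is simply $\E[\pi_0(\lambda)]-\theta$. Neither theorem requires any regularity of the tail of $h$.

\subsection{The possible limits}

The next condition ensures that coalescence does take place on the time scale $T_n$.

\begin{assu}\label{assu:2}
There is an integer $A\geqslant2$ such that $\liminf_{n\to\infty}T_{An}/T_n>1$.
\end{assu}

It holds if $\nu((h\wedge z)^2)$ is slowly varying in $z$. It also holds if $\nu(h>z)$ is comparable to a regularly varying function of index $-\alpha<-1$.

\begin{thm}\label{thm:classes}
Under Assumptions~\ref{assu:1} and~\ref{assu:2}, we have $\Lambda_n([0,1])\asymp1/T_n$, and the following holds.
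\begin{enumerate}
\item If $\Lambda_n/\Lambda_n([0,1])$ converges weakly, its limit is either $\delta_0$ or the $\mathrm{Beta}(2-\alpha,\alpha)$ distribution for some $\alpha\in(1,2)$.
\item It converges to $\delta_0$ if and only if $z\mapsto\nu((h\wedge z)^2)$ is slowly varying. In this case $T_n\Lambda_n\to2\theta\delta_0$ and $T_nb_n\to\theta$.
\item Suppose that $z\mapsto\nu(h>z)$ is regularly varying of index $-\alpha$, with $1<\alpha<2$. Suppose also that, for every $t>0$ and every bounded continuous $F:\R_+\to\R$,
\begin{equation}\label{eq:homog}
\E_x\Big[F\Big(\frac{h(X_t)}{h(x)}\Big)e^{-\int_0^t\lambda(X_s)\dd s}\Big]\quad\text{has a limit as $h(x)\to\infty$.}
\end{equation}
Then, for the constant $c_*>0$ given by~\eqref{eq:cstar},
\[
T_n\Lambda_n\to c_*\alpha(\alpha-1)\Gamma(\alpha)\,\mathrm{Beta}(2-\alpha,\alpha),\qquad T_nb_n\to c_*\Gamma(\alpha).
\]
Moreover, for any $t_n\geqslant\tau_n$, the process $\big(\int_{t_n}^{t_n+sT_n}(\theta-\pi_t(\lambda))\dd t\big)_{s\geqslant0}$ converges in finite-dimensional distributions to the spectrally positive L\'evy process $\mathcal Y$ such that
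\[
\E\big[e^{-q\mathcal Y_s}\big]=\exp\Big(c_*s\,\frac{\Gamma(q+\alpha)}{\Gamma(q)}\Big),\qquad q>0.
\]
\end{enumerate}
\end{thm}

By Theorem~\ref{thm:genealogy}, the genealogy then converges to Kingman's coalescent in case (ii), and to a Beta-coalescent in case (iii). In case (iii), the ratio of the bias to the pair coalescence rate tends to $1/(\alpha(\alpha-1))$, whatever the model. The last assertion concerns the logarithm of the usual estimator of the survival probability. It replaces the lognormal limit which holds for strongly mixing models~\cite{BDD}.

\subsection{The threshold for condensation}

We now return to fast selection. Let $Y$ be a Markov chain on a countable set, independent of $X$, with bounded total jump rate and started from a non-absorbing state $y_0$. Given $R_n\to\infty$, consider the Fleming--Viot system with mutation process $(X_{R_nt},Y_t)$ and killing rate $R_n\lambda(x)$. We call the second coordinate of a particle its \emph{mark}. All marks start from $y_0$, and $\chi^n_t$ denotes their empirical measure.

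\begin{thm}\label{thm:condensation}
Let Assumptions~\ref{assu:1} and~\ref{assu:2} hold, let $R_n/\tau_n\to\infty$, and fix $t>0$. Then $\chi^n_t$ converges in law to $\delta_{Y_t}$ if and only if $R_n/T_n\to\infty$.
\end{thm}

If $D$ is a single point, then $T_n=n$, and this is the condition of~\cite[Theorem~3]{JLR} for a constant killing rate. When killing depends on a fast internal state, much weaker selection may suffice.

\subsection{Two examples}

The first example is the lattice model of~\cite{BD}, which fits in the framework of~\cite{JLR}. The second one has arbitrary dimension and no symmetry.

\begin{prop}\label{prop:examples}
Assumptions~\ref{assu:1} and~\ref{assu:2} hold in the two cases below, if the particles start from a fixed point, independently from $\nu$, or from a stationary distribution.
\begin{enumerate}
\item Let $X$ be the walk on $\{1,2,\dots\}$ which jumps by $+1$ at rate $q_+>0$, and by $-1$ at rate $q_->q_+$ except from the site $1$. Let $\lambda=\kappa\one_{\{1\}}$, with $0<\kappa<q_--\sqrt{q_+q_-}$. Then $\nu(h>z)\asymp z^{-\alpha}$, where
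\[
\alpha=\frac{\log((q_--\kappa)/q_+)}{\log(q_-/(q_--\kappa))}\in(1,\infty).
\]
\item Let $\dd X_t=-\nabla V(X_t)\dd t+\dd B_t$ in $\R^d$, where $V$ is smooth and equals $|x|$ outside a ball. Let $\lambda\not\equiv0$ be smooth with compact support. Suppose that the bottom $\theta$ of the spectrum of $-\frac12\Delta+\nabla V\cdot\nabla+\lambda$ in $L^2(e^{-2V}\dd x)$ is less than $1/2$. Then~\eqref{eq:homog} holds, and $\nu(h>z)$ is regularly varying of index $-\alpha$, where
\[
\alpha=\frac{1+\sqrt{1-2\theta}}{1-\sqrt{1-2\theta}}.
\]
\end{enumerate}
\end{prop}

In case (i), a transition occurs at $\kappa_c=q_--(q_+q_-^2)^{1/3}$. The bias has order $1/n$ for $\kappa<\kappa_c$, order $(\log n)/n$ for $\kappa=\kappa_c$, and order $n^{1-\alpha}$ for $\kappa>\kappa_c$. The genealogy converges to Kingman's coalescent if and only if $\kappa\leqslant\kappa_c$. In case (ii), every $\theta\in(0,1/2)$ is attained by some $\lambda$. The limit is Kingman's coalescent for $\theta\leqslant4/9$, and the $\mathrm{Beta}(2-\alpha,\alpha)$-coalescent for $4/9<\theta<1/2$.

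\begin{rem}
We do not treat killing at a boundary. Nor do we treat the pulled regime, which is $\kappa\geqslant q_--\sqrt{q_+q_-}$ in the first example. There Assumption~\ref{assu:1} fails, and~\cite{BDMM,BBS} suggest the Bolthausen--Sznitman coalescent, or a close relative, on the time scale $(\log n)^3$.
\end{rem}

\section{Proof of Theorems~\ref{thm:genealogy} and~\ref{thm:bias}}\label{sec:proof12}

Assumption~\ref{assu:1} is in force from now on. We cut time into blocks of length $\tau=\tau_n$. On each block, we replace the particle system with the critical branching process, in the spirit of Lindeberg's method. The two processes differ in two ways.

First, births and deaths are simultaneous in the particle system. This costs $O(1/n)$ per unit time. Second, the birth rate is $\pi_t(\lambda)$ instead of $\theta$. This mostly multiplies all families by the same factor, which we cancel with the classical weight~\cite{DM,Rou}
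\[
W_{s,t}=\exp\Big(\int_s^t(\theta-\pi_u(\lambda))\,\dd u\Big),\qquad W_t=W_{0,t}.
\]
The cancellation fails for a family which has few members but a total value of $h$ of order $n$. These are exactly the families which create multiple mergers, and they end up perturbing the birth rate. The main point is that they do so only after a delay. Such a family needs a long time to become numerous, and by then its fate is already settled. This is the content of Lemma~\ref{lem:delay}.

Throughout, $n$ is large, and $c,C$ are positive constants which depend neither on $n$ nor on time. We write $O(n^{-\infty})$ for a term which is smaller than every power of $1/n$, uniformly in time. An event has \emph{overwhelming probability} if its complement has probability $O(n^{-\infty})$. We use two more time scales,
\[
\ell'=\sqrt{\log n},\qquad \ell=\lceil(\log n)^2\rceil.
\]
Thus $\tau\asymp\ell^3$, $e^{-\gamma\ell}=O(n^{-\infty})$, and $e^{c\ell'}$ is larger than every power of $\ell$ but smaller than every positive power of $n$. Assumption~\ref{assu:1} gives
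\begin{equation}\label{eq:basic}
cn^{p-1}\leqslant T_n\leqslant Cn,\qquad \bP_th^p\leqslant C\big(h+e^{-\gamma t}h^p\big).
\end{equation}
Finally, let $\omega(y)=e^{-y}-1+y$. This function is convex and $1$-Lipschitz on $\R_+$, and $c(y\wedge y^2)\leqslant\omega(y)\leqslant y\wedge y^2\leqslant y^p$.

\subsection{The critical branching process}

For $\eps,q>0$, set
\[
u_t(\eps,x)=1-\E_x\big[e^{-\eps M_t}\big],\qquad\psi_n(q)=\int\omega(qy)\,\mathcal N_n(\dd y).
\]
The function $u_t$ is nondecreasing in $\eps$. Since $M$ is a martingale, it is nonincreasing in $t$, and $u_t\leqslant\eps h\wedge1$. Let $\mathcal R$ be the set of $C^2$ functions $r:\R_+\to\mathbb C$ with $r(0)=r'(0)=0$ and $|r'|,|r''|\leqslant1$. It contains $\omega$, and its elements satisfy $|r|\leqslant C\omega$.

\begin{lem}\label{lem:branching}
\begin{enumerate}
\item We have $\eps h-u_t\leqslant C(\eps h)^p+C(1+t)\eps^ph$. There is $c_0\in(0,1)$ such that $u_t\geqslant c_0(\eps h\wedge1)$ whenever $(1+t)\eps^{p-1}\leqslant c_0$.
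\item We have $n\nu(\omega(h/n))\leqslant C\ell/T_n$, and for each fixed $q>0$,
\begin{equation}\label{eq:psi}
\psi_n(q)=\frac{\theta n}\tau\int_0^\tau\nu\big(u_s(q/n,\cdot)^2\big)\dd s+o\Big(\frac1{T_n}\Big).
\end{equation}
In particular $\psi_n(1)\asymp1/T_n$.
\item There is a function $\eta_n$, with $\omega(h/n)\leqslant\eta_n\leqslant h/n$ and $n\nu(\eta_n)\leqslant C\ell^2/T_n$, such that for all $r\in\mathcal R$ and $x\in D$,
\[
\big|\E_x[r(M_\tau/n)]-h(x)\E_\nu[r(M_\tau/n)]\big|\leqslant C\eta_n(x).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $r\in\mathcal R$. Let $v_t(x)=\E_x[r(\eps M_t)]$ and $j_t(x)=\E[r(y+y')-r(y)-r(y')]$, where $y,y'$ are independent copies of $\eps M_t$ under $\P_x$. Since $|r(y+y')-r(y)-r(y')|\leqslant2(y\wedge1)y'$, we have $|j_t|\leqslant C\omega(\eps h)$. Conditioning on the first birth gives
\[
v_t=e^{-\theta t}P_tv_0+\theta\int_0^te^{-\theta s}P_s(2v_{t-s}+j_{t-s})\,\dd s.
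\]
This linear equation has a unique solution which is bounded by a multiple of $h$ on bounded time intervals. Hence
\begin{equation}\label{eq:duhamel}
v_t=\bP_tv_0+\theta\int_0^t\bP_{t-s}j_s\,\dd s.
\end{equation}
For $r=\omega$, this reads
\begin{equation}\label{eq:u}
\E_x[\omega(\eps M_t)]=\eps h-u_t=\bP_t\,\omega(\eps h)+\theta\int_0^t\bP_{t-s}(u_s^2)\,\dd s.
\end{equation}

(i) Both $\omega(\eps h)$ and $u_s^2$ are at most $(\eps h)^p$, so the first bound follows from~\eqref{eq:u} and~\eqref{eq:basic}. Apply it at the point $x$ with $\eps'=\eps\wedge(\delta/h(x))$, where $\delta$ is a small constant. If $(1+t)\eps^{p-1}$ is small, we get $u_t(\eps,x)\geqslant u_t(\eps',x)\geqslant\eps'h(x)/2$.

(ii) Let $I=n\nu(\omega(h/n))$ and $z\geqslant n$. By convexity, $z\omega(y/z)\leqslant n\omega(y/n)$. Integrating~\eqref{eq:u} against $\nu$ at time $\ell$ and using (i), we obtain
\[
\theta c_0^2\,\ell\,z\,\nu(h>z)\leqslant z\,\E_\nu[\omega(M_\ell/z)]\leqslant n\,\E_\nu[\omega(M_\ell/n)]\leqslant I+\frac{\theta\ell}{T_n}.
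\]
On the other hand, $n\omega(h/n)\leqslant(h\wedge n)^2/n+(h-n)_+$, so that $I\leqslant1/T_n+\int_n^\infty\nu(h>z)\dd z$. We use the previous bound for $z\leqslant n^{2/(p-1)}$, and $\nu(h>z)\leqslant Cz^{-p}$ for larger $z$. This gives
\[
I\leqslant C\log n\,\Big(\frac I\ell+\frac1{T_n}\Big),
\]
and hence $I\leqslant C\ell/T_n$. Now~\eqref{eq:psi} follows from~\eqref{eq:u} at time $\tau$, because $\omega(qy)\leqslant C_q\omega(y)$ and $\ell=o(\tau)$. The last claim follows from $u_s(1/n,\cdot)\asymp(h\wedge n)/n$ for $s\leqslant\tau$.

(iii) Take $\eps=1/n$. By~\eqref{eq:duhamel}, $v_\tau=\bP_\ell v_{\tau-\ell}+\theta\int_0^\ell\bP_sj_{\tau-s}\dd s$. We apply~\eqref{eq:mixing} to the first term, and we also note that $|v_t|\leqslant h/n$. This yields $|v_\tau-h\nu(v_\tau)|\leqslant C\eta_n$, with
\[
\eta_n=\min\Big\{\frac hn,\ \omega(h/n)+e^{-\gamma\ell}h^p+\int_0^\ell\bP_s\omega(h/n)\,\dd s+\ell\,\nu(\omega(h/n))\,h\Big\}.
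\]
The bound on $\nu(\eta_n)$ follows from (ii).
\end{proof}

We have $(y/(1+y))^2\leqslant C\omega(y)$ and $y-\log(1+y)\asymp\omega(y)$. So we already know that $\Lambda_n([0,1])\leqslant C/T_n$ and $b_n\asymp1/T_n$. To measure how much randomness a configuration can produce during one block, we introduce
\[
g_n(x)=\E_x[\omega(M_\tau/n)],\qquad G_t=\sum_{i=1}^ng_n(X^i_t).
\]
By Lemma~\ref{lem:branching},
\begin{equation}\label{eq:g}
g_n\leqslant\frac hn,\qquad g_n\leqslant C\tau\Big(\frac hn\Big)^p,\qquad n\nu(g_n)\leqslant\frac{C\tau}{T_n}.
\end{equation}

\subsection{Estimates which are uniform in time}

No regularity of $X$ is needed, because generators are only used in the sense of martingale problems. We write $(\partial_s+\Lm)F=F'$ if $F_s(\X_s)-\int^sF'_u(\X_u)\dd u$ is a martingale for independent copies of $X$, whatever the starting time and point. For the particle system, $F_s(\X_s)$ then has drift $F'_s+\Ls F_s$. The Leibniz rule holds for products of functions of \emph{distinct} particles, and for multiplication by the absolutely continuous process $W$; see~\cite[Sections~4.3 and~4.10]{EK}. We abbreviate $\lambda(X^i_s)$ to $\lambda_i$.

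\begin{lem}\label{lem:short}
The following holds uniformly over deterministic initial configurations.
\begin{enumerate}
\item If $f\geqslant0$ and $t\leqslant\ell$, then $\E[W_t\pi_t(f)]\leqslant2\pi_0(\bP_tf)$.
\item If $f$ is bounded, then $\E\big[|W_1\pi_1(f)-\pi_0(\bP_1f)|^2\big]\leqslant Cn^{-1}\pi_0(\bP_1(f^2))$.
\item If $\|f\|_\infty\leqslant n^{1/8}$ and $t\leqslant2\ell'$, then $|W_t\pi_t(f)-\pi_0(\bP_tf)|\leqslant n^{-1/4}$ with overwhelming probability.
\end{enumerate}
\end{lem}

\begin{proof}
Let $f$ be bounded, and set $w_i=W_s\,\bP_{t-s}f(X^i_s)$ for $s\leqslant t$. Apart from selection, $w_i$ has drift $(\lambda_i-\pi_s(\lambda))w_i$. Let $J$ be the sum of these drifts. Then
\begin{equation}\label{eq:cancel}
J+\frac1{n-1}\sum_{i,j}\lambda_i(w_j-w_i)=-\frac J{n-1}.
\end{equation}
Hence the drift of $\Sigma_1=\sum_iw_i$ is bounded in absolute value by $Cn^{-1}\sum_i|w_i|$. Gronwall's lemma and monotone convergence give (i).

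For (ii), take $t=1$ and $\Sigma_2=\sum_{i\neq j}w_iw_j$. The drift of $\Sigma_2$ is
\[
2\sum_i(\lambda_i-\pi_s(\lambda))w_i(\Sigma_1-w_i)+\frac2{n-1}\sum_{i,j}\lambda_i(w_j-w_i)(\Sigma_1-w_i).
\]
By~\eqref{eq:cancel} and the Cauchy--Schwarz inequality, it is $O(\sum_iw_i^2)$. Moreover,
\[
(\Sigma_1(1)-\Sigma_1(0))^2\leqslant\Sigma_2(1)-\Sigma_2(0)+\sum_iw_i(1)^2-2\Sigma_1(0)\big(\Sigma_1(1)-\Sigma_1(0)\big).
\]
By the two drift bounds, the mean of the right-hand side is at most $C\sup_{s\leqslant1}\E\sum_iw_i(s)^2$. By Jensen's inequality and (i), this is at most $Cn\pi_0(\bP_1(f^2))$.

For (iii), let $\eps=\pm e^{-\theta t}n^{-5/8}$, so that $|\eps w_i|\leqslant n^{-1/2}$. The drift of $\prod_i(1+\eps w_i)$ is equal to this product multiplied by
\[
\sum_i\frac{(\lambda_i-\pi_s(\lambda))\eps w_i}{1+\eps w_i}+\frac1{n-1}\sum_{i,j}\lambda_i\frac{\eps(w_j-w_i)}{1+\eps w_i}.
\]
Removing the denominators $1+\eps w_i$ changes this expression by $O(1)$, so it is $O(1)$ by~\eqref{eq:cancel}. The logarithm of the product is $\eps\Sigma_1+O(1)$. Therefore $\E[e^{\eps(\Sigma_1(t)-\Sigma_1(0))}]\leqslant e^{C(1+t)}$. By Markov's inequality, the bound in (iii) fails with probability at most $2\exp(C(1+t)-e^{-\theta t}n^{1/8})$.
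\end{proof}

The weight $W$ can become large, but it almost never becomes small. This allows us to dominate the mean empirical measure by a multiple of $\nu$.

\begin{lem}\label{lem:uniform}
\begin{enumerate}
\item For every initial configuration and every $t\leqslant\ell$, we have $W_t\geqslant c$ with overwhelming probability.
\item We have $\sup_{t\geqslant0}\E[\pi_t(h^p)^\beta]\leqslant C$. In particular, $\pi_t(h)$ is bounded in $L^{(p+1)/2}$. Moreover, stationary initial conditions always satisfy~\eqref{eq:initial}.
\item If $0\leqslant f\leqslant h$ and $t\geqslant\ell$, then $\E[\pi_t(f)]\leqslant C\nu(f)+O(n^{-\infty})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) H\"older's inequality gives $h^p=(\bP_th)^p\leqslant(\bP_th^p)(\bP_t1)^{p-1}$. By~\eqref{eq:basic},
\begin{equation}\label{eq:lowerP}
\bP_t1\geqslant c\,(h\wedge e^{\gamma t}).
\end{equation}
Together with Lemma~\ref{lem:short}(iii), this settles the case $t\leqslant2\ell'$.

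For longer times, let $H=e^{\gamma\ell'}$ and $f=h\wedge H$. Fix $x$ and set $H_x=H\vee h(x)$. Then $f\geqslant(H/H_x)(h-H_x^{1-p}h^p)$ everywhere, and $Hh(x)/H_x=f(x)$. By~\eqref{eq:basic},
\[
\bP_{\ell'}f(x)\geqslant(1-CH^{1-p})f(x).
\]
We apply Lemma~\ref{lem:short}(iii) on successive intervals of length $\ell'$. Since $\ell(H^{1-p}+n^{-1/4})\to0$, we get, with overwhelming probability,
\[
W_{k\ell'}\,\pi_{k\ell'}(f)\geqslant\tfrac12\inf h\qquad\text{for all }k\leqslant\ell.
\]
Choose $k$ such that $t-k\ell'\in[\ell',2\ell']$. By~\eqref{eq:lowerP}, $\bP_{t-k\ell'}1\geqslant cf$. One more application of Lemma~\ref{lem:short}(iii) gives $W_{k\ell',t}\geqslant c\,\pi_{k\ell'}(f)$, and (i) follows.

(ii) For $t\leqslant\ell'$, we always have $W_t\geqslant1/n$. By (i), $\E[W_t^{-\beta/(1-\beta)}\mid\F_0]\leqslant C$. H\"older's inequality, Lemma~\ref{lem:short}(i) and~\eqref{eq:basic} then give
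\[
\E\big[\pi_t(h^p)^\beta\mid\F_0\big]\leqslant C\big(\pi_0(h)+e^{-\gamma t}\pi_0(h^p)\big)^\beta,\qquad t\leqslant\ell'.
\]
Since $\pi_0(h)\leqslant\pi_0(h^p)^{1/p}$, the right-hand side is at most $\frac12\pi_0(h^p)^\beta+C$ for $t=\ell'$. Iterating this bound proves the first claim. For a stationary system and any $A>0$, it gives
\[
\E\big[\pi_0(h^p)^\beta\wedge A\big]\leqslant\E\big[(2^{-k}\pi_0(h^p)^\beta+2C)\wedge A\big].
\]
We let $k\to\infty$, and then $A\to\infty$.

(iii) By (i) and (ii), the event $\{W_{t-\ell,t}<c\}$ contributes $O(n^{-\infty})$. By Lemma~\ref{lem:short}(i), its complement contributes at most $C\E[\pi_{t-\ell}(\bP_\ell f)]$. Now $\bP_\ell f\leqslant\nu(f)h+\min(h,Ce^{-\gamma\ell}h^p)$. For any probability measure $\pi$ and any $\delta>0$,
\[
\pi\big(\min(h,\delta h^p)\big)\leqslant\min\big(\pi(h^p)^{1/p},\delta\pi(h^p)\big)\leqslant\sqrt\delta\,\pi(h^p)^\beta.
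\]
We conclude with (ii).
\end{proof}

\subsection{The delay in the response of the birth rate}

To follow the genealogy, we give each particle a \emph{colour} in a fixed finite set $\mathcal C$. Colours are inherited at selection events and do not affect the dynamics. We will redraw them at a few deterministic times. We view $\pi_t$ as a measure on $D\times\mathcal C$ when convenient, and $\F_t$ includes the colours. Between two redraws, Lemma~\ref{lem:short} applies on $D\times\mathcal C$, since its proof does not use~\eqref{eq:mixing}.

\begin{lem}\label{lem:deviation}
Let $|f|\leqslant Ch$ with $\nu(f)=0$, and let $t\geqslant2\ell$. Then
\[
\E\big[\omega(|\pi_t(f)|)\big]\leqslant\frac{C\ell^2}{T_n}.
\]
If no redraw takes place during $(t-\ell,t]$, the same bound holds for $f\one_a$, for each $a\in\mathcal C$.
\end{lem}

\begin{proof}
The two cases are proved in the same way, and we write out the first one. For $0\leqslant k\leqslant\ell$, let $t_k=t-\ell+k$ and $f_k=\bP_{\ell-k}f$, so that $|f_k|\leqslant Ch$. Then
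\[
\pi_t(f)=\frac{\pi_{t_0}(f_0)}{W_{t_0,t}}+\sum_{k=0}^{\ell-1}\frac{\zeta_k}{W_{t_k,t}},\qquad
\zeta_k=W_{t_k,t_{k+1}}\pi_{t_{k+1}}(f_{k+1})-\pi_{t_k}(\bP_1f_{k+1}).
\]
Split $f_{k+1}$ into its restrictions to $\{h\leqslant n\}$ and $\{h>n\}$, and write $\zeta_k=\zeta'_k+\zeta''_k$ accordingly. Lemmas~\ref{lem:short}, \ref{lem:uniform}(iii) and~\ref{lem:branching}(ii) give
\begin{align*}
\E[(\zeta'_k)^2]&\leqslant Cn^{-1}\nu(h^2\one_{h\leqslant n})+O(n^{-\infty})\leqslant C/T_n,\\
\E|\zeta''_k|&\leqslant C\nu(h\one_{h>n})+O(n^{-\infty})\leqslant C\ell/T_n.
\end{align*}
Also $\E|\pi_{t_0}(f_0)|=O(n^{-\infty})$, because $\nu(|f_0|)\leqslant Ce^{-\gamma\ell}$. By Lemma~\ref{lem:uniform}, all the denominators are at least $c$, except on an event which contributes $O(n^{-\infty})$. It remains to use the inequality $\omega(y+y')\leqslant y^2+y'$, with $y=C\sum_k|\zeta_k'|$.
\end{proof}

In particular, by Jensen's inequality, \eqref{eq:g} and Lemma~\ref{lem:uniform}(iii), we have for $t\geqslant2\ell$,
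\begin{equation}\label{eq:L1}
\E|\pi_t(h)-1|+\E|\pi_t(\lambda)-\theta|\leqslant\frac{C\ell}{\sqrt{T_n}},\qquad \E[G_t]\leqslant\frac{C\tau}{T_n}.
\end{equation}
Each of $G_t$ and $\pi_t(\lambda)-\theta$ may be sizeable with probability of order $1/T_n$. The next lemma shows that they are not sizeable at the same time.

\begin{lem}\label{lem:delay}
For $t\geqslant3\ell$,
\[
\E\big[|\pi_t(\lambda)-\theta|\,(G_t\wedge\ell)\big]\leqslant\frac C{\ell\,T_n}.
\]
\end{lem}

\begin{proof}
Let $s=t-\ell'$ and $f=\bP_{\ell'}(\lambda-\theta)$, so that $|f|\leqslant Ch$ and $\nu(f)=0$. By Lemmas~\ref{lem:short}(iii) and~\ref{lem:uniform}(i), we may restrict the expectation to the event
\[
W_{s,t}\geqslant c,\qquad|\pi_t(\lambda)-\theta|\leqslant C\big(|\pi_s(f)|+n^{-1/4}\big).
\]
We distinguish three cases, according to the state of the system at time $s$.

The event $\{|\pi_s(f)|\leqslant\ell^{-4}\}$ contributes at most $C\ell^{-4}\E[G_t]\leqslant C/(\ell T_n)$.

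The event $\{\pi_s(h)>\ell^4\}$ has probability at most $C\ell^{-2}/T_n$, by Lemma~\ref{lem:deviation} applied to $h-1$. So it also contributes at most $C/(\ell T_n)$.

Consider finally $\{|\pi_s(f)|>\ell^{-4},\ \pi_s(h)\leqslant\ell^4\}$. This event is in $\F_s$, and has probability at most $C\ell^{10}/T_n$ by Lemma~\ref{lem:deviation}. On it, $\pi_s(h^p)\leqslant n^{p-1}\pi_s(h)^p\leqslant n^{p-1}\ell^8$. Hence, by Lemma~\ref{lem:short}(i), \eqref{eq:g} and~\eqref{eq:basic},
\[
\E[W_{s,t}G_t\mid\F_s]\leqslant2n\,\pi_s(\bP_{\ell'}g_n)\leqslant C\tau n^{1-p}\big(\pi_s(h)+e^{-\gamma\ell'}\pi_s(h^p)\big)\leqslant C\ell^{11}e^{-\gamma\ell'}.
\]
This case thus contributes at most $C\ell^{21}e^{-\gamma\ell'}/T_n\leqslant C/(\ell T_n)$.
\end{proof}

\subsection{Comparison over one block}

Let $(e_a)_{a\in\mathcal C}$ be the canonical basis of $\R^{\mathcal C}$, and let $|\cdot|$ be the $\ell^1$ norm. If $a_i$ is the colour of particle $i$ at time $t$, we set
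\[
Z_t=\frac1n\sum_{i=1}^nh(X^i_t)\,e_{a_i},\qquad z_t=\frac{Z_t}{|Z_t|}.
\]
Note that $|Z_t|=\pi_t(h)\geqslant\inf h$. We use three kinds of test functions on $\R_+^{\mathcal C}\setminus\{0\}$:
\[
\text{(a) $\phi(z)$ is a polynomial in $z/|z|$;}\qquad\text{(b) $\phi(z)=\log|z|$;}\qquad\text{(c) $\phi(z)=|z|^{\ii\xi}$, $\xi\in\R$.}
\]
Let $\iota=1$ in case (b) and $\iota=0$ otherwise, and let $\xi=0$ in cases (a) and (b). Then
\begin{equation}\label{eq:euler}
\phi(wz)=w^{\ii\xi}\phi(z)+\iota\log w,\qquad \nabla\phi(z)\cdot z=\ii\xi\phi(z)+\iota.
\end{equation}
Define
\[
r_{z,a}(y)=\phi(z+ye_a)-\phi(z)-y\,\partial_a\phi(z),\qquad \mathcal A_n\phi(z)=\sum_{a\in\mathcal C}z(a)\int r_{z,a}\,\dd\mathcal N_n.
\]

\begin{prop}\label{prop:block}
Fix $\phi$ as above, and assume in case \textup{(c)} that $\nu(h^2)=\infty$. Uniformly over $t\geqslant3\ell$ and over the colourings at time $t$, if no redraw takes place during $(t,t+\tau]$,
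\[
\E\Big|\E\big[\phi(W_{t,t+\tau}Z_{t+\tau})\mid\F_t\big]-\phi(Z_t)-\tau\mathcal A_n\phi(z_t)-\frac{\iota\theta\tau}n\Big|=o\Big(\frac\tau{T_n}\Big).
\]
\end{prop}

\begin{proof}
The proof has three steps. The first one sets up the interpolation, the second one bounds its drift, and the third one evaluates its initial value.

\medskip
\noindent\emph{Step~1.} Let $c_1=\frac12c_0\inf h$. We multiply $\phi$ by a smooth function of $|z|$ which vanishes near $0$ and equals $1$ for $|z|\geqslant c_1$. This does not change the statement, and now
\begin{equation}\label{eq:decay}
|\nabla^k\phi(z)|\leqslant C(1+|z|)^{-k},\qquad k=1,2,3,\quad z\in\R_+^{\mathcal C}.
\end{equation}

Fix $s\in[0,\tau]$ and a coloured configuration $\x$, with associated quantities $\pi$, $Z$ and $G$. Start an independent critical branching process from each $x_i$, with martingale $M^i$, and set
\[
y_i=\frac1nM^i_{\tau-s}\,e_{a_i},\qquad S=\sum_iy_i,\qquad S_i=S-y_i,\qquad\Phi_s(\x)=\mathbf E[\phi(S)].
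\]
Here $\mathbf E$ integrates only the branching processes. Let $(y_i')$ be an independent copy of $(y_i)$, and let $\bar y_i=\mathbf E[y_i]$. We have $\sum_i\bar y_i=Z$ and $\Phi_\tau(\x)=\phi(Z)$. By convexity, $\sum_i\mathbf E[\omega(|y_i|)]\leqslant G$. Splitting each $y_j$ according to whether $|y_j|\leqslant1$, we get, for any set $I$ of indices,
\begin{equation}\label{eq:lln}
\mathbf E\Big|\sum_{j\in I}(y_j-\bar y_j)\Big|+\max_j|\bar y_j|\leqslant C\big(\sqrt G+G\big).
\end{equation}
By Lemma~\ref{lem:branching}(i) with $\eps=n^{-1/2}$, the probability that $|S|\leqslant c_1$ is at most
\[
e^{c_1\sqrt n}\prod_i\big(1-u_{\tau-s}(n^{-1/2},x_i)\big)\leqslant e^{-c_1\sqrt n}.
\]
The cut-off is therefore harmless, and~\eqref{eq:euler} gives, uniformly in $\x$,
\begin{equation}\label{eq:euler2}
\mathbf E[\nabla\phi(S)\cdot S]=\ii\xi\Phi_s+\iota+O(n^{-\infty}).
\end{equation}

Write $\Delta_y\phi(z)=\phi(z+y)-\phi(z)$. Conditioning on the first birth or death in the branching processes shows that $(\partial_s+\Lm)\Phi_s=-\Lb\Phi_s$, where
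\[
\Lb\Phi_s=\sum_i\lambda_i\,\mathbf E[\phi(S_i)-\phi(S)]+\theta\mathsf B,\qquad\mathsf B=\sum_j\mathbf E[\Delta_{y_j'}\phi(S)].
\]
On the other hand, $\Ls\Phi_s=\frac1{n-1}\sum_{i\neq j}\lambda_i\mathbf E[\phi(S_i+y_j')-\phi(S)]$. Subtracting, we find
\[
(\Ls-\Lb)\Phi_s=(\pi(\lambda)-\theta)\mathsf B+\frac{\mathsf K}{n-1},
\]
where
\[
\mathsf K=\pi(\lambda)\mathsf B-\sum_i\lambda_i\,\mathbf E[\Delta_{y_i'}\phi(S)]-\sum_{i\neq j}\lambda_i\,\mathbf E[\Delta_{y_i}\Delta_{y_j'}\phi(S_i)].
\]
Consider the process $W_{t,t+s}^{\ii\xi}\Phi_s(\X_{t+s})+\iota\log W_{t,t+s}$, for $0\leqslant s\leqslant\tau$. It goes from $\Phi_0(\X_t)$ to $\phi(W_{t,t+\tau}Z_{t+\tau})$, with the original function $\phi$, and its drift is
\begin{equation}\label{eq:drift}
W_{t,t+s}^{\ii\xi}\Big((\pi_{t+s}(\lambda)-\theta)(\mathsf B-\ii\xi\Phi_s-\iota)+\frac{\mathsf K}{n-1}\Big).
\end{equation}
In case (b) the function $\phi$ is unbounded, so one first truncates it. For fixed $n$, all terms are dominated by a multiple of $\pi_{t+s}(h)$, which justifies the passage to the limit.

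\medskip
\noindent\emph{Step~2.} We claim that
\begin{equation}\label{eq:B}
\big|\mathsf B-\mathbf E[\nabla\phi(S)\cdot S]\big|\leqslant C\min\big(G,\log(2+\pi(h))\big).
\end{equation}
By~\eqref{eq:decay}, both $\Delta_{y'_i}\phi(S)-\nabla\phi(S_i)\cdot y_i'$ and $(\nabla\phi(S)-\nabla\phi(S_i))\cdot y_i$ are bounded by $C\omega(|y_i|)+C\omega(|y_i'|)$. Since $(S_i,y_i)$ and $(S_i,y_i')$ have the same law, summing over $i$ gives the bound $CG$. By~\eqref{eq:decay} and the same equality in law,
\[
|\mathsf B|\leqslant C\sum_i\mathbf E\log\Big(1+\frac{|y_i'|}{1+|S_i|}\Big)=-C\,\mathbf E\log\prod_i\Big(1-\frac{|y_i|}{1+|S|}\Big)\leqslant C\,\mathbf E\log(1+|S|).
\]
In the last step, the product is at least $1-|S|/(1+|S|)$. As $\nabla\phi(S)\cdot S$ is bounded, Jensen's inequality completes the proof of~\eqref{eq:B}.

The minimum in~\eqref{eq:B} is at most $G\wedge\ell+\pi(h)\one_{\{2+\pi(h)>e^\ell\}}$. By Lemma~\ref{lem:uniform}(ii), the second term has mean $O(n^{-\infty})$ at any time. Hence, by~\eqref{eq:euler2} and Lemma~\ref{lem:delay}, the first term in~\eqref{eq:drift} is $o(1/T_n)$ in $L^1$.

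We turn to $\mathsf K$. By~\eqref{eq:decay},
\[
|\Delta_{y_i}\Delta_{y_j'}\phi(S_i)|\leqslant C|y_j'|\int_0^{|y_i|}\frac{\dd v}{(1+|S_i|+v)^2}\leqslant C\,\frac{|y_j'|\,|y_i|}{1+|S|}.
\]
Therefore $|\mathsf K|\leqslant C\pi(h)$, and $\mathsf K$ is uniformly integrable. In case (c) we have $T_n=o(n)$, so that $\mathsf K/(n-1)$ is $o(1/T_n)$ in $L^1$.

In cases (a) and (b), we need the limit of $\mathsf K$. Taylor's formula gives
\begin{align*}
|\Delta_{y_j'}\phi(S)-\nabla\phi(Z)\cdot y_j'|&\leqslant C|y_j'|\min\big(1,|S-Z|+|y_j'|\big),\\
|\Delta_{y_i}\Delta_{y_j'}\phi(S_i)-\nabla^2\phi(Z)[y_i,y_j']|&\leqslant C|y_i||y_j'|\min\big(1,|S_i-Z|+|y_i|+|y_j'|\big).
\end{align*}
The variables $S_i$, $y_i$ and $y_j'$ are independent. Let $Z^\lambda=\sum_i\lambda_i\bar y_i$. If $\pi(h)\leqslant2$ and $G\leqslant1$, we deduce from~\eqref{eq:lln} that
\[
\mathsf K=\pi(\lambda)\nabla\phi(Z)\cdot Z-\nabla\phi(Z)\cdot Z^\lambda-\nabla^2\phi(Z)[Z^\lambda,Z]+O(\sqrt G).
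\]
Differentiating the identity $\nabla\phi(z)\cdot z=\iota$ shows that the second and third terms cancel. Thus $\mathsf K=\iota\pi(\lambda)+O(\sqrt G)$. By~\eqref{eq:L1} and uniform integrability, $\mathsf K\to\iota\theta$ in $L^1$, uniformly in time.

Since $1/n\leqslant C/T_n$, we have proved in all cases that
\begin{equation}\label{eq:step2}
\E\Big|\E\big[\phi(W_{t,t+\tau}Z_{t+\tau})\mid\F_t\big]-\Phi_0(\X_t)-\frac{\iota\theta\tau}n\Big|=o\Big(\frac\tau{T_n}\Big).
\end{equation}

\medskip
\noindent\emph{Step~3.} We now take $s=0$. By~\eqref{eq:decay}, $r_{z,a}/C\in\mathcal R$ and
\begin{equation}\label{eq:rlip}
|r_{z,a}(y)-r_{z',a}(y)|\leqslant C\omega(y)\min(1,|z-z'|).
\end{equation}
We replace the $\bar y_i$ with the $y_i$ one at a time. With $\tilde S_i=\sum_{j<i}y_j+\sum_{j>i}\bar y_j$, this gives
\[
\Phi_0(\x)-\phi(Z)=\sum_i\mathbf E\big[r_{\tilde S_i,a_i}(|y_i|)-r_{\tilde S_i,a_i}(|\bar y_i|)\big].
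\]
The subtracted terms add up to $O(n\pi(\omega(h/n)))$. In the other terms, we replace $\tilde S_i$ with $Z$, using~\eqref{eq:lln} and~\eqref{eq:rlip}, and then we apply Lemma~\ref{lem:branching}(iii). We obtain
\[
|\Phi_0(\x)-\phi(Z)-\tau\mathcal A_n\phi(Z)|\leqslant Cn\pi(\eta_n)+CG\min(1,\sqrt G).
\]
Lemma~\ref{lem:branching}(iii) with $r=\omega$ also gives $G\leqslant C\pi(h)\tau/T_n+Cn\pi(\eta_n)$. So the right-hand side is at most
\[
Cn\pi(\eta_n)+C\,\frac\tau{T_n}\,\pi(h)\min\Big(1,\sqrt{\pi(h)\tau/T_n}\Big).
\]
We evaluate this at $\x=\X_t$. By Lemma~\ref{lem:uniform}(iii), the first term has mean at most $C\ell^2/T_n=o(\tau/T_n)$. The second one has mean $o(\tau/T_n)$, because $\pi_t(h)$ is uniformly integrable. Finally, by~\eqref{eq:rlip},
\[
|\mathcal A_n\phi(Z_t)-\mathcal A_n\phi(z_t)|\leqslant\frac C{T_n}|\pi_t(h)-1|,
\]
which is $o(1/T_n)$ in $L^1$. Together with~\eqref{eq:step2}, this proves the proposition.
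\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:genealogy}]
\emph{Step~1.} We use the moment duality of Bertoin and Le Gall~\cite{BLG}. Let $F:\mathcal C^m\to[0,1]$, and let $\varpi$ be a partition of $\{1,\dots,m\}$. Give the blocks of $\varpi$ independent colours with law $z/|z|$, and let $\phi^F_\varpi(z)$ be the resulting mean of $F$. This is a test function of type (a). For $|z|=1$,
\[
\mathcal A_n\phi^F_\varpi(z)=\int\sum_az(a)\Big(\phi^F_\varpi\big((1-x)z+xe_a\big)-\phi^F_\varpi(z)\Big)\frac{\Lambda_n(\dd x)}{x^2}=\sum_{\varpi'}\mathcal Q_n(\varpi,\varpi')\phi^F_{\varpi'}(z),
\]
where $\mathcal Q_n$ is the generator of the $\Lambda_n$-coalescent. Indeed, in the first term each block is selected with probability $x$, and the selected blocks receive a common colour with law $z$.

The entries of $\mathcal Q_n$ are $O(1/T_n)$. By Proposition~\ref{prop:block}, over each block the vector $(\E[\phi^F_\varpi(z_\cdot)])_\varpi$ is multiplied by the stochastic matrix $e^{\tau\mathcal Q_n}$, up to an error $o(\tau/T_n)$. Let $t'\geqslant3\ell$, let $s=O(T_n)$ be a multiple of $\tau$, and suppose that there is no redraw during $(t',t'+s]$. Then
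\begin{equation}\label{eq:duality}
\E[\phi^F_\varpi(z_{t'+s})]=\sum_{\varpi'}e^{s\mathcal Q_n}(\varpi,\varpi')\,\E[\phi^F_{\varpi'}(z_{t'})]+o(1).
\end{equation}

\medskip
\noindent\emph{Step~2.} Suppose that $0<s_1<\dots<s_k=O(T_n)$ are multiples of $\tau$, and that $t-s_k\geqslant\tau$. Fix an integer $N$ and take $\mathcal C=\{1,\dots,N\}^k$. At time $t-s_l$, we redraw the $l$-th coordinate of the colour of every particle, independently and uniformly.

Apply Lemma~\ref{lem:deviation} to the functions $(1-h)\one_a$. It shows that the vector of colour frequencies at time $t$ is $z_t+o(1)$ in probability. The mean of $F$ over the colours of the sample is therefore $\E[\phi^F_{\varpi_0}(z_t)]+o(1)$, where $\varpi_0$ is the partition into singletons.

We follow this quantity backward in time, using~\eqref{eq:duality} between redraws. At a redraw, the conditional variance of each coordinate of the new vector $z$ is at most $C\max_ih(X^i)/n$. This tends to $0$ in probability, by Lemma~\ref{lem:uniform}(iii), because $n\nu(h>\delta n)\to0$ for each $\delta>0$. Hence, up to $o(1)$, the mean of $\phi^F_\varpi$ just after the redraw equals the mean of $\phi^{F'}_\varpi$ just before it. Here $F'$ is the average of $F$ when each block of $\varpi$ receives an independent uniform $l$-th coordinate.

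After $k$ such steps, all coordinates have been averaged. So, up to $o(1)$ in total variation, the colours of the sample are obtained by giving an independent uniform $l$-th coordinate to each block of $\Pi^{\Lambda_n}_{s_l}$, for every $l$. By construction, they are obtained in exactly the same way from the partitions $\Pi^{n,t}_{s_l}$. In both models the colours reveal the partitions, except with probability at most $km^2/N$. Letting $n\to\infty$ and then $N\to\infty$ proves the theorem for such times.

\medskip
\noindent\emph{Step~3.} In general, we enclose each $s_l$ between two consecutive multiples of $\tau$, and apply Step~2 to these times. At time $0$, both partitions consist of singletons. The $\Lambda_n$-coalescent takes the same value at both ends of each interval, with probability $1-O(\tau/T_n)$. The same is then true of $\Pi^{n,t}$, with probability $1-o(1)$. As both processes can only become coarser, they are constant on these intervals.
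\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bias}]
Take a single colour and $\phi=\log|\cdot|$, so that $\mathcal A_n\phi(1)=-b_n$. We sum Proposition~\ref{prop:block} over $k=\lfloor T_n/\tau\rfloor$ blocks:
\[
\E\int_t^{t+k\tau}(\theta-\pi_s(\lambda))\,\dd s+\E\log\frac{\pi_{t+k\tau}(h)}{\pi_t(h)}=k\tau\Big(\frac\theta n-b_n\Big)+o(1).
\]
By~\eqref{eq:L1} and $\inf h>0$, the logarithmic term tends to $0$. So does the integral over the remaining time interval, whose length is less than $\tau$. This proves the expansion. If $\nu(h^2)=\infty$, then $\theta/n=o(1/T_n)$, while $b_n\asymp1/T_n$. If $\nu(h^2)<\infty$, then $T_n\sim n/\nu(h^2)$, and $nb_n\to\theta\nu(h^2)$ by Theorem~\ref{thm:classes}(ii), which is proved independently in the next section.
\end{proof}

\section{Proof of Theorem~\ref{thm:classes}}\label{sec:proof3}

Consider the measures $\rho_n(\dd y)=T_n\,\omega(y)\mathcal N_n(\dd y)$ on the compact space $[0,\infty]$. By Lemma~\ref{lem:branching}(ii), their masses are bounded above and below. We have
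\[
T_n\psi_n(q)=\int\frac{\omega(qy)}{\omega(y)}\,\rho_n(\dd y),
\]
and the integrand extends continuously, with value $q^2$ at $0$ and $q$ at $\infty$. By uniqueness in the L\'evy--Khintchine formula, $\rho_n$ converges weakly if and only if $T_n\psi_n$ converges pointwise. In that case $T_n\int f\,\dd\mathcal N_n$ converges whenever $f/\omega$ extends continuously to $[0,\infty]$. This applies to the integrals which define $\Lambda_n$ and $b_n$.

We will need two instances. If $T_n\psi_n(q)\to c_*q^2$, then $\rho_n\to c_*\delta_0$, and
\begin{equation}\label{eq:lim2}
T_n\Lambda_n\to2c_*\delta_0,\qquad T_nb_n\to c_*.
\end{equation}
If $T_n\psi_n(q)\to c_*q^\alpha$ with $1<\alpha<2$, then $\rho_n\to\omega\,\mathcal N$, where
\[
\mathcal N(\dd y)=c_*\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}\,y^{-1-\alpha}\dd y.
\]
We change variables to $x=y/(1+y)$, and use the identity $y-\log(1+y)=\int_0^\infty\omega(qy)e^{-q}q^{-1}\dd q$. This gives
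\begin{equation}\label{eq:limalpha}
T_n\Lambda_n\to c_*\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}\,x^{1-\alpha}(1-x)^{\alpha-1}\dd x,\qquad T_nb_n\to c_*\Gamma(\alpha).
\end{equation}

\begin{lem}\label{lem:tight}
Under Assumption~\ref{assu:2}, the measures $\rho_n$ are tight on $[0,\infty)$. Consequently, $\Lambda_n([0,1])\asymp1/T_n$.
\end{lem}

\begin{proof}
Let $A$ be an integer. For $y\geqslant A$ we have $\omega(y)\leqslant CA\,\omega(y/A)$. By~\eqref{eq:psi} and the bound $u_s\leqslant\eps h\wedge1$,
\[
\rho_n([A,\infty])\leqslant CAT_n\psi_n(1/A)\leqslant C\,T_n/T_{An}+o(1),
\]
with $C$ independent of $A$. The upper limit of the right-hand side is arbitrarily small when $A$ is a large power of the integer in Assumption~\ref{assu:2}. The second claim follows, since $(y/(1+y))^2/\omega(y)$ is bounded below on $(0,A]$.
\end{proof}

Under~\eqref{eq:homog}, the family founded by a particle far from the bulk has a limit law.

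\begin{lem}\label{lem:profile}
Suppose that $h$ is unbounded and that~\eqref{eq:homog} holds. There is a continuous function $U$, with $c_0(y\wedge1)\leqslant U(y)\leqslant y\wedge1$, such that for all $q>0$ and $A>1$,
\[
u_s(q/n,x)-U(qh(x)/n)\to0,
\]
uniformly over $s\in[\ell,\tau]$ and over the points $x$ such that $1/A\leqslant qh(x)/n\leqslant A$.
\end{lem}

\begin{proof}
Call a function $f(\eps,x)$ with values in $[0,1]$ \emph{regular} if it has the following three properties: it vanishes at $\eps=0$; it is Lipschitz in $\eps$, with constant $O(h(x))$; and for every $y$, $f(y/h(x),x)$ has a limit $f_\infty(y)$ as $h(x)\to\infty$. This convergence is then locally uniform in $y$.

If $f$ is regular, so is $2f-f^2$. So is $P_tf$, for the following reason. Let $\zeta=h(X_t)/h(x)$, and work under the law of the killed process. When $\delta\leqslant\zeta\leqslant1/\delta$, we have $f(y/h(x),X_t)=f_\infty(y\zeta)+o(1)$. When $\zeta<\delta$, both terms are $O(\delta)$. The event $\{\zeta>1/\delta\}$ has mass at most $\delta$. It remains to apply~\eqref{eq:homog} to $F=f_\infty(y\,\cdot)$.

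Now $u_0=1-e^{-\eps h}$ is regular, and
\[
u_t=e^{-\theta t}P_tu_0+\theta\int_0^te^{-\theta s}P_s(2u_{t-s}-u_{t-s}^2)\,\dd s.
\]
The Picard iterates of this equation, started from $0$, are regular and converge uniformly in $(\eps,x)$. Hence $u_t(y/h(x),x)$ has a limit $U_t(y)$ for each fixed $t$. All these functions are $1$-Lipschitz in $y$ and nonincreasing in $t$. So $U_t$ converges locally uniformly to a function $U$, which satisfies the stated bounds by Lemma~\ref{lem:branching}(i).

Finally, let $t\leqslant s\leqslant\tau$. Subtract~\eqref{eq:u} at times $t$ and $s$, and use that $u$ is nonincreasing in time. With Lemma~\ref{lem:branching}(i) and~\eqref{eq:basic}, this gives
\[
0\leqslant u_t-u_s\leqslant\bP_t(u_0-u_{s-t})\leqslant\bP_t(\eps h-u_{s-t})\leqslant Ce^{-\gamma t}(\eps h)^p+C\tau\eps^ph.
\]
For $\eps=q/n$ and $\eps h\leqslant A$, this is at most $Ce^{-\gamma t}A^p+o(1)$. We let $n\to\infty$, and then $t\to\infty$.
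\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
We use Karamata's theorems~\cite[Chapter~1]{BGT} without further mention.

(i) By Lemma~\ref{lem:tight}, the normalised measures $\rho_n/\rho_n([0,\infty))$ converge weakly on $[0,\infty)$. Hence $\psi_n(q)/\psi_n(1)$ converges to a continuous function $\psi(q)$, with $\psi(q)=o(q)$ at $0$ and $\psi(q)=O(q^2)$ at infinity. For each integer $k$, we have $\tau_{kn}/\tau_n\to1$, so that~\eqref{eq:psi} gives $\psi_{kn}(kq)=k\psi_n(q)+o(1/T_n)$. Therefore $\psi(kq)=\psi(k)\psi(q)$ for all $k$ and $q$. It follows that $\psi(q)=q^\alpha$ for some $\alpha\in(1,2]$. We conclude with~\eqref{eq:lim2} or~\eqref{eq:limalpha}, along a subsequence for which $T_n\psi_n(1)$ converges.

(ii) The function $\nu((h\wedge z)^2)$ is slowly varying if and only if
\begin{equation}\label{eq:slow}
z^2\nu(h>z)=o\big(\nu((h\wedge z)^2)\big).
\end{equation}
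Assume this, and fix $\delta>0$. The set $\{h>\delta n\}$ contributes $o(1/T_n)$ to~\eqref{eq:psi}, and $\nu(h^2\one_{h\leqslant\delta n})\sim n/T_n$. On $\{h\leqslant\delta n\}$, Lemma~\ref{lem:branching}(i) gives
\[
u_s(q/n,\cdot)=\frac{qh}n\big(1+O((q\delta)^{p-1})+o(1)\big),\qquad s\leqslant\tau.
\]
Hence $T_n\psi_n(q)\to\theta q^2$, and~\eqref{eq:lim2} applies.

Conversely, suppose that $\Lambda_n/\Lambda_n([0,1])\to\delta_0$. By Lemma~\ref{lem:tight}, every limit point of $\rho_n$ is a multiple of $\delta_0$, so that $4\psi_n(1)-\psi_n(2)=o(1/T_n)$. Write $u=u_s(1/n,\cdot)$. Jensen's inequality gives $u_s(2/n,\cdot)\leqslant2u-u^2$, and thus
\[
4u^2-u_s(2/n,\cdot)^2\geqslant3u^3\geqslant3c_0^3\one_{h>n}.
\]
By~\eqref{eq:psi}, $n\nu(h>n)=o(1/T_n)$. This is~\eqref{eq:slow}.

(iii) The measures $\nu(qh/n\in\dd y)/\nu(h>n)$ converge vaguely to $q^\alpha\alpha y^{-1-\alpha}\dd y$, and $nT_n\nu(h>n)\to(2-\alpha)/2$. In~\eqref{eq:psi}, the times $s\leqslant\ell$ contribute $o(1/T_n)$. The points with $qh/n\notin[1/A,A]$ contribute at most $C_q(A^{\alpha-2}+A^{-\alpha})/T_n$ for large $n$, because $u_s\leqslant\eps h\wedge1$. Lemma~\ref{lem:profile} then gives $T_n\psi_n(q)\to c_*q^\alpha$, with
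\begin{equation}\label{eq:cstar}
c_*=\frac{\theta\alpha(2-\alpha)}2\int_0^\infty U(y)^2y^{-1-\alpha}\dd y\in(0,\infty).
\end{equation}
The limits of $T_n\Lambda_n$ and $T_nb_n$ follow from~\eqref{eq:limalpha}.

For the last assertion, take a single colour and $\phi=|\cdot|^{\ii\xi}$. Then
\[
T_n\mathcal A_n\phi(1)\to\Psi(\xi):=\int\big((1+y)^{\ii\xi}-1-\ii\xi y\big)\mathcal N(\dd y).
\]
Let $t\geqslant\tau$ and $\Xi_k=(W_{t,t+k\tau}\,\pi_{t+k\tau}(h))^{\ii\xi}$. Proposition~\ref{prop:block} and~\eqref{eq:L1} give
\[
\E\Big|\E[\Xi_{k+1}\mid\F_{t+k\tau}]-e^{\tau\Psi(\xi)/T_n}\,\Xi_k\Big|=o(\tau/T_n).
\]
We sum over $\lfloor sT_n/\tau\rfloor$ blocks, and use~\eqref{eq:L1} to remove the factors $\pi(h)$ and the incomplete block. We find that $\E[W_{t,t+sT_n}^{\ii\xi}\mid\F_t]\to e^{s\Psi(\xi)}$ in $L^1$, uniformly in $t\geqslant\tau$. By successive conditioning, $\log W$ converges in finite-dimensional distributions to the L\'evy process with exponent $\Psi$. Its Laplace exponent is
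\[
\int\big((1+y)^{-q}-1+qy\big)\mathcal N(\dd y)=\frac1{\Gamma(q)}\int_0^\infty c_*v^\alpha\,v^{q-1}e^{-v}\dd v=c_*\frac{\Gamma(q+\alpha)}{\Gamma(q)}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:condensation} and Proposition~\ref{prop:examples}}\label{sec:proof4}

\begin{proof}[Proof of Theorem~\ref{thm:condensation}]
The first coordinates form the system $\X$, accelerated by the factor $R_n$. Given this system and its genealogy, the marks evolve like $Y$ along the ancestral lines, independently on distinct branches. The mark $Y^*$ of a uniformly chosen particle therefore has the law of $Y_t$, and
\[
\E\sum_y|\chi^n_t(y)-\delta_{Y^*}(y)|=2\,\E\Big[1-\sum_y\chi^n_t(y)^2\Big].
\]
So $\chi^n_t$ converges in law to $\delta_{Y_t}$ if and only if $d_n\to0$, where $d_n$ is the probability that two distinct sampled particles have different marks. Let $Q$ be a bound on the total jump rate of $Y$.

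Suppose that $R_n/T_n\to\infty$, and fix $K>0$. By Theorem~\ref{thm:genealogy} and Lemma~\ref{lem:tight}, the two lines coalesce within a time $KT_n/R_n$ with probability at least $1-e^{-cK}-o(1)$. Hence $d_n\leqslant e^{-cK}+2QKT_n/R_n+o(1)$, and $d_n\to0$.

Suppose now that $R_n\leqslant KT_n$ along a subsequence. By Theorem~\ref{thm:genealogy}, the two lines are distinct during $[t/2,t]$ with probability at least $e^{-CKt}-o(1)$. Given this, there is a probability bounded below that exactly one jump of a mark occurs on the two lines, and that it occurs after time $t/2$. So $d_n$ does not tend to $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
Let $\mathcal L$ be the generator of the killed process. In both cases, we exhibit a positive function $h$, tending to infinity at infinity, such that $\mathcal Lh=-\theta h$ and, for $1<p<\alpha\wedge2$,
\begin{equation}\label{eq:lyap}
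(\mathcal L+\theta)h^p\leqslant-ch^p\quad\text{outside a compact set.}
\end{equation}
The operator $f\mapsto h^{-1}(\mathcal L+\theta)(hf)$ generates a birth and death chain with bounded rates in case (i), and a diffusion with bounded drift in case (ii). This process is conservative, so that $\bP_th=h$. Its compact sets are small, and we denote its invariant probability measure by $h\nu$. By~\eqref{eq:lyap}, $h^{p-1}$ is a geometric Lyapunov function for it. Then~\cite[Theorem~6.1]{MT} states that the process converges exponentially fast in the norm weighted by $h^{p-1}$, which is~\eqref{eq:mixing}. Assumption~\ref{assu:2} follows from the tail estimates below.

(i) Let $\varrho=q_-/(q_--\kappa)$. A direct computation gives
\[
h(x)\propto\varrho^x,\qquad\theta=\kappa-q_+(\varrho-1),\qquad\nu(x)\propto\Big(\frac{q_+}{q_--\kappa}\Big)^x=\varrho^{-\alpha x}.
\]
For $x\geqslant2$, we have $(\mathcal L+\theta)h^p/h^p=q_+(\varrho^p-1)+q_-(\varrho^{-p}-1)+\theta$. This strictly convex function of $p$ vanishes at $1$ and at $\alpha$, which proves~\eqref{eq:lyap}.

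(ii) Conjugation by $e^V$ turns $-\mathcal L$ into the Schr\"odinger operator $-\frac12\Delta+\frac12(|\nabla V|^2-\Delta V)+\lambda$, whose potential tends to $1/2$ at infinity. So $\theta$ is a simple eigenvalue, with a positive eigenfunction $\varphi$, and $\theta>0$ because $\lambda\not\equiv0$. We have $h\propto e^V\varphi$ and $\nu\propto e^{-V}\varphi\,\dd x$.

Let $\mu=\sqrt{1-2\theta}$. Outside a ball, $\Delta\varphi=(\mu^2-(d-1)/|x|)\varphi$. By the maximum principle, $\varphi$ is comparable at infinity to the decaying radial solution of this equation, whose logarithmic derivative tends to $-\mu$. Let $|x_k|\to\infty$ with $x_k/|x_k|\to\mathbf e$. By elliptic estimates, the functions $\varphi(x_k+\cdot)/\varphi(x_k)$ are relatively compact in $C^1_{\mathrm{loc}}$. Any limit $v$ satisfies $\Delta v=\mu^2v$ and $v(y)\leqslant Ce^{-\mu\mathbf e\cdot y}$. Thus $e^{\mu\mathbf e\cdot y}v(y)$ is bounded and harmonic for a Brownian motion with constant drift, and so it is constant. This shows that
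\[
\nabla\log\varphi(x)+\mu\frac x{|x|}\to0,\qquad\text{and hence}\qquad|\nabla\log h(x)|^2\to(1-\mu)^2=\frac{2\theta}\alpha.
\]

Outside the support of $\lambda$, we have $(\mathcal L+\theta)h^p=(p-1)\big(\frac p2|\nabla\log h|^2-\theta\big)h^p$, which proves~\eqref{eq:lyap}. As $|x|\to\infty$, the probability of reaching this support before time $t$ vanishes. By It\^o's formula, $\log(h(X_t)/h(x))$ then converges in law to a Gaussian variable with mean $-\theta(1+1/\alpha)t$ and variance $2\theta t/\alpha$. This proves~\eqref{eq:homog}. Finally, along each ray, the logarithmic derivatives of $h$ and of $|x|^{d-1}e^{-V}\varphi$ tend to $1-\mu$ and $-(1+\mu)$, uniformly in the direction. Integrating in polar coordinates, we get $\nu(h>az)/\nu(h>z)\to a^{-\alpha}$ for every $a>0$.
\end{proof}

\end{document}
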